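# Rough global solutions and the exact decay rate for a quasilinear thermoelastic Kirchhoff–Love plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasiecka, Pokojovy and Wan proved global existence and exponential decay for the hinged thermoelastic Kirchhoff–Love plate with rotational inertia and cubic response, for small compatible data in $H^{s+2}\times H^{s+1}\times H^{s+1}$ with $s=3$. We prove global well-posedness for a general smooth response and small data in $H^{s+2}\times H^{s+1}\times H^{s}$, where $s>11/6$ in two dimensions and $s>13/6$ in three. Both thresholds lie below the classical threshold $d/2+1$. We also determine the exact exponential decay rate. In the opposite direction, for $3/2<s<7/4$ in two dimensions and $3/2<s<2$ in three, generic data admit no solution of the same regularity on any time interval.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain. Let $\alpha,\beta,\gamma,\eta>0$ and $\sigma\ge0$. We study
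$$
\begin{aligned}
w_{tt}-\gamma\Delta w_{tt}-\Delta K(-\Delta w)+\alpha\Delta\theta&=0,\\
\beta\theta_t-\eta\Delta\theta+\sigma\theta-\alpha\Delta w_t&=0,
\end{aligned}
\qquad w=\Delta w=\theta=0\ \text{ on }\partial\Omega. \tag{1}
$$
We assume $K\in C^\infty(\mathbb R)$, $K(0)=0$, $K'>0$ and $K'(0)=1$. Theorem 1 involves $K$ only near $0$, so after rescaling time it covers every smooth $K$ with $K(0)=0<K'(0)$.

### Known results

To my knowledge, the best result for (1) is that of Lasiecka, Pokojovy and Wan [1]. It gives global existence and exponential decay, at an unspecified rate, for compatible data $(w,w_t,\theta)(0)$ that are small in $H^5\times H^4\times H^4$. The proof there treats $K(z)=z+z^3$.

The same authors [2] treated Cattaneo's heat law, assuming $K''(0)=0$. They need the same regularity of $w$, but smallness only in a lower norm. Racke and Ueda [3] treated small smooth data in $\mathbb R^d$. The case $\gamma=0$ is parabolic and was studied in [4, 5].

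For scalar quasilinear wave equations on $\mathbb R^d$, energy methods require $s>d/2+1$. Following Bahouri and Chemin [6], Tataru [7] reached $s>11/6$ for $d=2$ and $s>13/6$ for $d=3$. Smith and Tataru [8] reached $s>(d+5)/4$, which is sharp [9, 10]. These results are local in time and have no boundary. They do not apply to the nonlocal hyperbolic–parabolic system (1).

### Notation

Let $A=-\Delta$ be the Dirichlet Laplacian, with eigenvalues $\mu_1\le\mu_2\le\dots$ and orthonormal eigenfunctions $\varphi_j$. Let $\mathcal H^r$ be the Hilbert scale with norm $\|f\|_r=\|A^{r/2}f\|_{L^2}$. We write $\|\cdot\|=\|\cdot\|_0$ and $\mathcal H^\infty=\bigcap_r\mathcal H^r$, and use the same symbols for triples. Recall that $\mathcal H^r=H^r_0$ for $1/2<r\le1$, and $\mathcal H^r=H^r\cap H_0^1$ for $1\le r<5/2$.

Put
$$
z=Aw,\qquad \Lambda=A(1+\gamma A)^{-1/2},\qquad D=(\eta A+\sigma)/\beta,\qquad b=\alpha/\sqrt\beta .
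$$
The operator $\Lambda:\mathcal H^{r+1}\to\mathcal H^r$ is an isomorphism, and (1) becomes
$$
z_{tt}+\Lambda^2(K(z)-\alpha\theta)=0,\qquad \beta(\theta_t+D\theta)+\alpha z_t=0. \tag{2}
$$
For $3/2<s<5/2$ let $X^s=\mathcal H^s\times\mathcal H^{s-1}\times\mathcal H^s$. An *$s$-solution* on $[0,T]$ is a distributional solution of (2) with $(z,z_t,\theta)\in L^\infty(0,T;X^s)$. Such a solution is weakly continuous in $X^s$, so its initial data are defined.

We measure solutions by
$$
U=\big(K(z),\ \Lambda^{-1}z_t,\ \sqrt\beta\,\theta\big).
$$
For small states and $3/2<s<5/2$, we have $\|U\|_s\simeq\|w\|_{H^{s+2}}+\|w_t\|_{H^{s+1}}+\|\theta\|_{H^s}$.

Let $\Lambda_j,D_j$ be the eigenvalues of $\Lambda,D$ on $\varphi_j$, and set
$$
p_j(\zeta)=(\zeta^2+\Lambda_j^2)(\zeta+D_j)+b^2\Lambda_j^2\zeta,\qquad
\omega_*=\inf\{-\operatorname{Re}\zeta:\ p_j(\zeta)=0\text{ for some }j\}.
$$
Lemma 3 shows that $0<\omega_*\le\alpha^2/(2\gamma\eta)$. Call $\omega>0$ *admissible* if $\omega<\omega_*$, or if $\omega=\omega_*$ and no $p_j$ has a multiple root with real part $-\omega_*$.

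### Results

Put $s_2=11/6$ and $s_3=13/6$. Level-3 compatibility and the norm $N_3$ are those of [1]. They are recalled in §2.

**Theorem 1.** *Fix $s_0\in(s_d,7/3]$ and an admissible $\omega$. There is $\varepsilon>0$ such that (a)–(c) hold whenever $\|U(0)\|_{s_0}\le\varepsilon$.*

*(a) There is a global solution with $U\in C([0,\infty);\mathcal H^{s_0})$ and $\nabla_{t,x}z\in L^2(0,\infty;L^\infty)$. It is unique among all $s_0$-solutions.*

*(b) If $U(0)\in\mathcal H^s$ with $s_0\le s<3$, then $U\in C([0,\infty);\mathcal H^s)$ and*
$$\|U(t)\|_s\le C_se^{-\omega t}\|U(0)\|_s .$$
*The solution depends continuously on the data in $\mathcal H^s$, uniformly in $t\ge0$.*

*(c) If the data are compatible at level 3, then the solution is classical for all time, and $N_3(t)\le Ce^{-\omega t}N_3(0)$. No smallness of $N_3(0)$ is required.*

*(d) The rate is exact. If $\omega'>0$ is not admissible, then no estimate $\|U(t)\|_0\le Ce^{-\omega't}\|U(0)\|_3$ holds for all $t\geq0$ and all sufficiently small data in $\mathcal H^3$.*

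**Theorem 2.** *Suppose that $K''$ vanishes identically on no interval, as for $K(z)=z+z^3$. Let $3/2<s<(d+5)/4$. Then there is a dense $G_\delta$ set of data in $X^s$ for which no $s$-solution exists on any interval $[0,T]$, $T>0$.*

Theorem 1 improves [1] in four ways.

- **Regularity.** The exponent drops from $3$ to below $d/2+1$, with no nonlinear compatibility condition at level $s_0$. For $d=2$ this includes the level $s=2$, where solvability was not expected in [1, Remark 4.2] or [2, §2].
- **Smallness.** Only the $\mathcal H^{s_0}$ norm has to be small. By interpolation, for data bounded in $\mathcal H^s$ with $s>s_0$, smallness of the energy norm $\|U(0)\|_0$ suffices.
- **Nonlinearity.** The response $K$ is general, and $K''(0)\neq0$ is allowed.
- **Rate.** The decay rate is exact, including the endpoint.

Theorem 2 shows that the threshold in Theorem 1 cannot be lowered by more than $1/12$ when $d=2$, or $1/6$ when $d=3$. The range $(d+5)/4\le s\le s_d$ remains open.

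The proofs use several known ideas: Tataru's smoothing of coefficients [7], reflection across the boundary as in [11], construction of rough solutions by frequency envelopes as presented in [12], weakly nonlinear geometric optics [13], and relative energy [14].

## 2. Quoted results

We use the standard Sobolev product, composition and Gagliardo–Nirenberg inequalities, the energy identity for linear wave equations [15, Ch. 3, §8], and the following three results.

**Local theory** ([1, Theorem 4.5], arXiv numbering). Let $m\ge3$. Compute $z^k=\partial_t^kz(0)$ and $\theta^k=\partial_t^k\theta(0)$ formally from (2). The data are *compatible at level $m$* if
$$
\begin{aligned}
&z^k\in H^{m-k}\cap H^1_0\quad(k\le m-1),&& z^m\in L^2,\\
&\theta^k\in H^{m+1-k}\cap H_0^1\quad(k\le m-2),&& \theta^{m-1}\in H^1_0 .
\end{aligned}
$$
Such data have a unique solution, on a maximal interval $[0,T_{\max})$, whose time derivatives are continuous with values in these spaces. Let $N_m(t)$ be the sum of the corresponding norms. If $T_{\max}<\infty$, then $N_m$ is unbounded. We call level-3 solutions *classical*.

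**Strichartz estimate** ([7, Theorem 1.1]). Let $I$ be an interval with $|I|\le1$. Let $P=\partial_t^2-\partial_iG^{ij}\partial_j$ on $I\times\mathbb R^d$, with $G$ smooth, symmetric, bounded and uniformly elliptic. Assume $\|\nabla^2_{t,x}G\|_{L^1L^\infty}\le\varkappa^2$ with $\varkappa\ge1$. If $2<p,q<\infty$ and $\frac2p+\frac{d-1}q=\frac{d-1}2$, then
$$
\big\||\nabla|^{1-\frac d2+\frac dq+\frac1p}y\big\|_{L^pL^q}\lesssim\varkappa^{1/p}\big(\|\nabla_{t,x}y\|_{L^\infty L^2}+\varkappa^{-1}\|Py\|_{L^1L^2}\big). \tag{3}
$$

**Heat kernel** ([16, Ch. IV, §16]). For $0<t\le1$ and $k=0,1$, the kernel $\Gamma_t$ of $e^{-tA}$ satisfies
$$
|\nabla_x^k\Gamma_t(x,y)|\le Ct^{-(d+k)/2}e^{-|x-y|^2/(Ct)}. \tag{4}
$$

## 3. Damping at the exact rate

The linearization of (2) is $U_t=LU$, where
$$
L=\begin{pmatrix}0&\Lambda&0\\-\Lambda&0&b\Lambda\\0&-b\Lambda&-D\end{pmatrix}.
$$
On the $j$-th mode, $L$ is a matrix $L_j$ with characteristic polynomial $p_j$. We construct a Lyapunov form that gives the exact rate and differs from the energy by an operator of order $-1$.

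**Lemma 3.** *We have $0<\omega_*\le\min\{\alpha^2/(2\gamma\eta),D_1/3\}$. If $\omega$ is admissible, there are real symmetric matrices $Q_j$, linear forms $\ell_j$, and constants $c,C>0$ such that, for all $j$ and all $x\in\mathbb R^3$,*
$$
Q_j\ge cI,\qquad |Q_j-I|\le C/\Lambda_j,\qquad \Lambda_j|x_3|\le|\ell_j(x)|+C|x|,
$$
$$
Q_jx\cdot L_jx\le-\omega\,Q_jx\cdot x-c|\ell_j(x)|^2 .
$$

*Proof.* We have $p_j=\zeta^3+D_j\zeta^2+(1+b^2)\Lambda_j^2\zeta+D_j\Lambda_j^2$. By the Routh–Hurwitz criterion all roots have negative real part. Their sum is $-D_j$.

Since $D_j/\Lambda_j^2\to\gamma\eta/\beta$, we have, locally uniformly in $\xi\in\mathbb C$,
$$
\frac{p_j(\pm i\Lambda_j+\xi)}{\pm2i\Lambda_jD_j}\longrightarrow\xi+\frac{\alpha^2}{2\gamma\eta}.
$$
By Hurwitz's theorem, two roots are $\zeta_\pm=\pm i\Lambda_j-\alpha^2/(2\gamma\eta)+o(1)$. The third is therefore $\zeta_0=-D_j+O(1)$. The bounds on $\omega_*$ follow.

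For large $j$, let $V_j$ be the matrix whose columns are the eigenvectors
$$
\frac1{\sqrt2}\Big(1,\ \frac{\zeta_\pm}{\Lambda_j},\ \frac{-b\zeta_\pm}{\zeta_\pm+D_j}\Big),\qquad
\Big(\frac{b\Lambda_j^2}{\zeta_0^2+\Lambda_j^2},\ \frac{b\Lambda_j\zeta_0}{\zeta_0^2+\Lambda_j^2},\ 1\Big).
$$
They differ by $O(\Lambda_j^{-1})$ from the orthonormal basis $2^{-1/2}(1,\pm i,0)$, $(0,0,1)$. Define
$$Q_jx\cdot x=|V_j^{-1}x|^2,\qquad \ell_j(x)=\Lambda_j(V_j^{-1}x)_3 .$$
The four inequalities follow, because $\operatorname{Re}\zeta_\pm\le-\omega$ and $\operatorname{Re}\zeta_0\le-\omega-c\Lambda_j^2$.

For each of the finitely many remaining $j$, the eigenvalues of $L_j+\omega$ have nonpositive real part, and those on the imaginary axis are simple. Hence some $Q_j>0$ satisfies $Q_jx\cdot(L_j+\omega)x\le0$. Take $\ell_j=0$. ∎

Fix an admissible $\omega$, and put $\delta_0=\min\{c,1\}/2$.

**Lemma 4.** *Let $W\in C([0,T];\mathcal H^0)$, with $W_3\in L^2\mathcal H^1$, solve $W_t=LW+F$. Let $h\ge0$ be continuous, and put*
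$$\varrho=(h+h^2)\|W\|+h\|W_3\|_1 .$$
*Suppose that $\|F\|_{-1}\le C_0\varrho$, and that an absolutely continuous function $E$ satisfies*
$$
\big|E-\|W\|^2\big|\le\min\{\delta_0,C_0h\}\|W\|^2,\qquad E'+2\|D^{1/2}W_3\|^2\le C_0\varrho\|W\| .
$$
*Then $\|W(t)\|\le C\exp\big(-\omega t+C\int_0^t(h+h^2)\big)\|W(0)\|$.*

*Proof.* Let $Q$ and $\ell$ act mode by mode, and put $R=Q-I$. Then $R:\mathcal H^0\to\mathcal H^1$ is bounded. The functional $\mathcal E=E+\langle RW,W\rangle$ is equivalent to $\|W\|^2$, and
$$\frac d{dt}\langle RW,W\rangle=2\langle RW,LW+F\rangle .$$
Since $x\cdot L_jx=-D_jx_3^2$, Lemma 3 gives
$$
\langle RW,LW\rangle\le\|D^{1/2}W_3\|^2-\omega\langle QW,W\rangle-c\|\ell W\|^2 .
$$
Also $|\mathcal E-\langle QW,W\rangle|\le C_0h\|W\|^2$. Thus
$$\mathcal E'\le-2\omega\mathcal E-2c\|\ell W\|^2+C\varrho\|W\| .$$
Now use $\|W_3\|_1\lesssim\|\ell W\|+\|W\|$ and Young's inequality. This gives $\mathcal E'\le(-2\omega+C(h+h^2))\mathcal E$. ∎

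## 4. Two energy estimates

In §§4–6 we modify $K$ outside a neighbourhood of $0$, so that $K'-1$ has compact support and $|K'-1|\le\delta_0$. The solutions we construct are small in $L^\infty$, so they also solve the original system.

For a classical solution put
$$
u=K(z),\qquad a=K'(z),\qquad g=K''(z)/a^2,\qquad h=\|\nabla_{t,x}u\|_{L^\infty}+\|\theta\|_2 .
$$
Both $a$ and $g$ are smooth functions of $u$. Since $u$ vanishes on $\partial\Omega$, we have $|a-1|+|\nabla_{t,x}a|\lesssim h$. Solving (2) for $D\theta$ and for $\Lambda^2u$ shows that
$$\theta\in C\mathcal H^4,\qquad u\in C\mathcal H^3\cap C^1\mathcal H^2\cap C^2\mathcal H^1 .$$
Moreover,
$$
u_{tt}+a\Lambda^2(u-\alpha\theta)=gu_t^2,\qquad \Lambda^2=\gamma^{-1}A-B, \tag{5}
$$
where $B=\gamma^{-1}A(1+\gamma A)^{-1}$ is bounded on every $\mathcal H^r$.

Our bootstrap hypothesis on $[0,T]$ is
$$
\sup_{[0,T]}\|U\|_{s_0}\le1,\qquad\int_0^T(h+h^2)\,dt\le1. \tag{H}
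$$
The constants in §§4–6 are independent of $T$ and of the solution.

**Proposition 5.** *Two classical solutions $U,U^*$ satisfying (H) obey*
$$\|(U-U^*)(t)\|\lesssim e^{-\omega t}\|(U-U^*)(0)\| .$$

*Proof.* Write $u-u^*=\bar a(z-z^*)$, where $\bar a=\int_0^1K'(z^*+\tau(z-z^*))\,d\tau$. Put
$$W=\big(z-z^*,\ \Lambda^{-1}(z-z^*)_t,\ \sqrt\beta(\theta-\theta^*)\big).$$
Then $\|W\|\simeq\|U-U^*\|$ and $W_t=LW-(0,\Lambda((\bar a-1)W_1),0)$. The energy $E=\|W\|^2+\int(\bar a-1)W_1^2$ satisfies
$$E'+2\|D^{1/2}W_3\|^2=\int\bar a_tW_1^2 .$$
Apply Lemma 4 with $h+h^*$ in place of $h$. ∎

**Proposition 6.** *A classical solution satisfying (H) obeys*
$$\|U(t)\|_3\lesssim e^{-\omega t}\|U(0)\|_3,\qquad N_3(t)\lesssim e^{-\omega t}N_3(0).$$

*Proof.* Put $W=A^{3/2}(u,\Lambda^{-1}u_t,\sqrt\beta\theta)$, $N=\|W\|$ and $Y=Au$. By (2) and (5),
$$
u_{tt}+\Lambda^2(u-\alpha\theta)=f_2,\qquad\beta(\theta_t+D\theta)+\alpha u_t=f_3, \tag{6}
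$$
where
$$
f_2=-\gamma^{-1}(a-1)Y+f,\qquad f=(a-1)(Bu+\alpha\Lambda^2\theta)+gu_t^2,\qquad f_3=\alpha(1-a^{-1})u_t .
$$
Hence $W_t=LW+F$ with $\|F\|_{-1}\lesssim\|f_2\|_1+\|f_3\|_2$.

*Product estimates.* By (H), $\|u\|_{L^\infty}\lesssim1$. We use the inequality $\|\nabla v\|_{L^{2p}}^2\lesssim\|v\|_{L^\infty}\|v\|_{W^{2,p}}$. With $v=u$ it gives $\|\nabla^2a\|_{L^p}\lesssim\|u\|_{W^{2,p}}\lesssim\|u\|_3$ for $2\le p\le6$, and the same bound for $a^{-1}$ and $g$. With $v=\nabla_{t,x}u$ it then gives
$$
\|\nabla^2a\|_{L^4}^2+\|Y\|_{L^4}^2+\|\nabla u_t\|_{L^4}^2\lesssim hN .
$$
Also $\|Bu\|_{L^4}\lesssim\|u\|_1\lesssim h$, and $\|\Lambda^2\theta\|_{L^4}^2\lesssim\|\theta\|_3^2\le h\|\theta\|_4$. All terms of $f$ and $f_3$ vanish on $\partial\Omega$, so Leibniz's rule yields
$$
\begin{aligned}
\|(a-1)Y\|_1+\|\operatorname{div}(Y\nabla a)\|+\|(a-1)Bu\|_2+\|f_3\|_2&\lesssim hN,\\
\|gu_t^2\|_2&\lesssim(h+h^2)N,\\
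\|(a-1)\Lambda^2\theta\|_2\lesssim h\|\theta\|_4+(hN)^{1/2}(h\|\theta\|_4)^{1/2}&\lesssim h(\|\theta\|_4+N).
\end{aligned} \tag{7}
$$
In particular $\|F\|_{-1}\lesssim\varrho$, with $\varrho$ as in Lemma 4.

*Energy identity.* Applying $1+\gamma A$ to the first equation of (6) gives, in $H^{-1}$,
$$
\gamma Y_{tt}-\operatorname{div}(a\nabla Y)=J-u_{tt}+\alpha A^2\theta,\qquad J=f_2+\operatorname{div}(Y\nabla a)+\gamma Af .
$$
Here $Y\in CH^1_0\cap C^1L^2$, $a\in C^1([0,T]\times\overline\Omega)$, and the right side lies in $L^2L^2$. The wave energy identity therefore applies. Add to it the second equation of (6), after applying $A$ and pairing with $A^2\theta$. The coupling terms cancel.

Since $\|W_2\|^2=\|u_t\|_1^2+\gamma\|Y_t\|^2$, the function $E=\|W\|^2+\int(a-1)|\nabla Y|^2$ satisfies
$$
\tfrac12E'+\|D^{1/2}W_3\|^2=\tfrac12\int a_t|\nabla Y|^2+\langle J,Y_t\rangle+\langle Af_3,A^2\theta\rangle .
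$$
By (7) the right side is $O(\varrho N)$. Lemma 4 gives $N(t)\lesssim e^{-\omega t}N(0)$.

*Comparison of norms.* For $v\in\{z_t,u_t\}$,
$$
\|a^{\pm1}v\|_2\lesssim\|v\|_2+\|\nabla u\|_{L^3}\|\nabla v\|_{L^6}+\|u\|_3\|v\|_{L^3}\lesssim\|v\|_2+\|u\|_3,
$$
by (H) and $H^{s_0-1}\subset L^3$. So $N\simeq\|U\|_3$, which proves the first claim.

We have $\|z\|_{H^3}\simeq\|u\|_{H^3}$ by the composition estimate. Together with (2), this bounds $\|z\|_{H^3}$, $\|z_t\|_2$, $\|u_t\|_2$ and $\|z_{tt}\|_1$ by $Ce^{-\omega t}N_3(0)$. Because $D_1\ge3\omega$,
$$\|e^{-tD}\|_{\mathcal H^r\to\mathcal H^{r+1}}\lesssim t^{-1/2}e^{-2\omega t}.$$
The same bound $Ce^{-\omega t}N_3(0)$ now follows successively for:

1. $\|\theta_t\|_2$, by Duhamel's formula with source $z_{tt}$;
2. $\|z_{ttt}\|=\|\Lambda^2(u_t-\alpha\theta_t)\|$;
3. $\|\theta_{tt}\|_1$, by Duhamel's formula with source $z_{ttt}$;
4. $\|\theta_t\|_3$ and $\|\theta\|_4$, by solving the heat equation for $D\theta_t$ and $D\theta$. ∎

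## 5. The dispersive estimate

When $s_0\le d/2+1$, Sobolev embedding does not control $h$. We control it in $L^2_t$ instead.

For $\lambda\ge1$ put $T_\lambda=\lambda^{-2}Ae^{-A/\lambda^2}$. By (4) and the symmetry of the kernel, both $\nabla e^{-tA}$ and $e^{-tA}\operatorname{div}$ have norm $O(t^{-1/2})$ on $L^\infty$. Writing $A=-\operatorname{div}\nabla$ and splitting the exponential, we get
$$
\|T_\lambda f\|_{L^\infty}\lesssim\|f\|_{L^\infty},\qquad
\|T_\lambda\operatorname{div}\mathbf f\|_{L^\infty}\lesssim\lambda\|\mathbf f\|_{L^\infty},\qquad
\|T_\lambda f\|_{L^\infty}\lesssim\lambda^{-1}\|\nabla f\|_{L^\infty}. \tag{8}
$$
The last bound requires $f|_{\partial\Omega}=0$.

**Lemma 7.** *Let $|I|\le1$. Let $a\in C^1(I\times\overline\Omega)$ satisfy $\frac12\le a\le2$ and $\|\nabla_{t,x}a\|_{L^1L^\infty}\lesssim1$. Let $Y\in C\mathcal H^2\cap C^1\mathcal H^1\cap C^2\mathcal H^0$ solve $Y_{tt}+\gamma^{-1}aAY=F$ on $I$. Then, for $s_d<\rho<3$ and $\lambda\ge1$,*
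$$
\|T_\lambda Y\|_{L^2L^\infty}\lesssim\lambda^{\rho-2}\big(M+\lambda^{-1/3}\|F\|_{L^1L^2}\big),\qquad M=\|\nabla_{t,x}Y\|_{L^\infty L^2}.
$$

*Proof.* *Reflection.* By a partition of unity it suffices to bound $T_\lambda(\phi Y)$, where $\phi$ is supported in one chart. Near the boundary use normal coordinates. There the principal part of $\Delta$ has no terms $\partial_i\partial_d$ with $i<d$. Extend $\phi Y$ oddly across $x_d=0$, and extend the principal coefficients evenly. In interior charts no reflection is needed. Outside the support of the extended function, join the coefficients to the identity matrix by a cutoff.

We obtain $y\in C(I;H^2(\mathbb R^d))$ and a bounded, uniformly elliptic matrix $G$ such that
$$
y_{tt}-G^{ij}\partial_i\partial_jy=f,\qquad \|\nabla_{t,x}G\|_{L^1L^\infty}\lesssim1,\qquad\|f\|_{L^1L^2}\lesssim M+\|F\|_{L^1L^2}.
$$
All lower-order terms have been put in $f$.

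*Dyadic estimate.* Let $y_\nu=S_\nu y$, $\nu=1,2,4,\dots$, be a radial inhomogeneous Littlewood–Paley decomposition. Extend $G$ in time by repeated even reflection, and let $G_\nu$ be its space-time mollification at scale $\nu^{-2/3}$. In the norm of $L^1(I;L^\infty)$,
$$
G-G_\nu=O(\nu^{-2/3}),\qquad\nabla_{t,x}G_\nu=O(1),\qquad\nabla_{t,x}^2G_\nu=O(\nu^{2/3}).
$$
We have
$$
(\partial_t^2-\partial_iG_\nu^{ij}\partial_j)y_\nu=S_\nu f+[S_\nu,G^{ij}]\partial_i\partial_jy+(G-G_\nu)^{ij}\partial_i\partial_jy_\nu-(\partial_iG_\nu^{ij})\partial_jy_\nu .
$$
Friedrichs' commutator bound states that $\|[S_\nu,G]\partial_iv\|_{L^2}\lesssim\|\nabla G\|_{L^\infty}\|v\|_{L^2}$. So the right side is $O(\nu^{1/3}M+\|F\|_{L^1L^2})$ in $L^1L^2$.

Apply (3) with $\varkappa\simeq\nu^{1/3}$, and then Bernstein's inequality. The resulting power of $\nu$ in the $L^pL^\infty$ estimate is $\frac d2-1-\frac2{3p}$. It tends to $s_d-2$ as $p\downarrow4$ for $d=2$, and as $p\downarrow2$ for $d=3$. Hence
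$$
\|y_\nu\|_{L^2L^\infty}\lesssim\nu^{\rho-2}\big(M+\nu^{-1/3}\|F\|_{L^1L^2}\big). \tag{9}
$$
For $\nu=1$, Bernstein's inequality alone gives (9).

*Return to $\Omega$.* Let $\tilde\phi$ be supported in the chart and equal to $1$ on $\operatorname{supp}\phi$. Regard $Y_\nu=\tilde\phi y_\nu$ as a function on $\Omega$. Then $\phi Y=\sum_\nu Y_\nu$. By oddness, $Y_\nu$ vanishes on $\partial\Omega$. Also $\|\nabla Y_\nu\|_{L^\infty}\lesssim\nu\|y_\nu\|_{L^\infty}$.

For $\nu\ge2$, the identity $y_\nu=\operatorname{div}\nabla\Delta^{-1}y_\nu$ on $\mathbb R^d$ gives
$$Y_\nu=\operatorname{div}\mathbf f+f_0,\qquad \|\mathbf f\|_{L^\infty}+\|f_0\|_{L^\infty}\lesssim\nu^{-1}\|y_\nu\|_{L^\infty}.$$
Therefore (8) yields
$$
\|T_\lambda Y_\nu\|_{L^\infty}\lesssim\min\{\nu/\lambda,\lambda/\nu\}\,\|y_\nu\|_{L^\infty}.
$$
The exponents $\rho-2$ and $\rho-7/3$ in (9) lie in $(-1,1)$. Summing over $\nu$ proves the lemma. ∎

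**Lemma 8.** *Let $\chi\in C_c^\infty(0,\infty)$, let $a$ be Lipschitz, and let $-1\le r\le0$. Then*
$$\|[\chi(\sqrt A/\lambda),a]f\|\lesssim\lambda^{-1-r}\|\nabla a\|_{L^\infty}\|f\|_r .$$

*Proof.* The operator $\mathcal D(f,\mathbf f)=(-\operatorname{div}\mathbf f,\nabla f)$, with domain $H_0^1\times H(\operatorname{div})$, is self-adjoint on $L^2\times(L^2)^d$. Multiplication by $a$ preserves this domain, and $\|[\mathcal D,a]\|\le\|\nabla a\|_{L^\infty}$. Hence $\|[e^{it\mathcal D},a]\|\le|t|\|\nabla a\|_{L^\infty}$. By Fourier inversion,
$$\|[\phi(\mathcal D/\lambda),a]\|\lesssim\lambda^{-1}\|\nabla a\|_{L^\infty}\qquad\text{for }\phi\in C_c^\infty(\mathbb R).$$
Extend $\chi$ evenly. Then $\chi(\mathcal D/\lambda)$ acts on the first component as $\chi(\sqrt A/\lambda)$, which gives the case $r=0$. Next,
$$
\mathcal D[\chi(\mathcal D/\lambda),a]=[\mathcal D\chi(\mathcal D/\lambda),a]-[\mathcal D,a]\chi(\mathcal D/\lambda).
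$$
So the commutator maps $\mathcal H^0$ to $\mathcal H^1$ with norm $O(\|\nabla a\|_{L^\infty})$. Duality gives $r=-1$, and interpolation gives the rest. ∎

**Proposition 9.** *If a classical solution satisfies (H), then for every interval $I\subset[0,T]$ with $|I|\le1$,*
$$\|h\|_{L^2(I)}\lesssim S:=\sup_I\|U\|_{s_0}.$$

*Proof.* Pairing the heat equation with $A^{s_0}\theta$ gives $\|\theta\|_{L^2(I;\mathcal H^{s_0+1})}\lesssim S$. This controls the term $\|\theta\|_2$ in $h$.

The functions $a$ and $g$ are bounded in the algebra $H^{s_0}$. By interpolation they are uniformly bounded multipliers on $\mathcal H^r$ for $0\le r\le s_0$. In particular $\|u_t\|_{s_0-1}\lesssim S$. By (5),
$$u_{tt}+\gamma^{-1}aAu=f:=a(Bu+\alpha\Lambda^2\theta)+gu_t^2 .$$
For $r=s_0-4/3\in(1/2,1]$ we have $\|u_t^2\|_r\lesssim h\|u_t\|_r$. Hence $\|f\|_{L^2\mathcal H^r}\lesssim S$, by (H).

For $\chi\in C_c^\infty(0,\infty)$ and $\lambda\ge1$, put $u_\chi=\chi(\sqrt A/\lambda)u$. Then
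$$
\partial_t^2u_\chi+\gamma^{-1}aAu_\chi=F_\chi:=\chi(\sqrt A/\lambda)f-\gamma^{-1}[\chi(\sqrt A/\lambda),a]Au .
$$
The spectral theorem and Lemma 8, with exponent $s_0-7/3$, give
$$
\|\nabla_{t,x}u_\chi\|_{L^\infty L^2}\lesssim\lambda^{1-s_0}S,\qquad\|F_\chi\|_{L^2L^2}\lesssim\lambda^{4/3-s_0}S .
$$
Fix $\rho\in(s_d,s_0)$. We can write $u_\chi=T_\lambda u_{\chi_1}=e^{-A/\lambda^2}u_{\chi_2}$ and $Au_\chi=\lambda^2u_{\chi_3}$, with $\chi_i\in C_c^\infty(0,\infty)$ independent of $\lambda$. Lemma 7 and (4) therefore give, for every $\chi$,
$$
\lambda\|u_\chi\|_{L^2L^\infty}+\|\nabla u_\chi\|_{L^2L^\infty}+\lambda^{-1}\|Au_\chi\|_{L^2L^\infty}\lesssim\lambda^{\rho-s_0}S .
$$

It remains to bound the time derivative. We have
$$\partial_t^2u_\chi=e^{-A/\lambda^2}(F_{\chi_2}-\gamma^{-1}aAu_{\chi_2}).$$
Since $\|e^{-A/\lambda^2}\|_{L^2\to L^\infty}\lesssim\lambda^{d/2}$ and $d/2+1/3<\rho$, it follows that $\|\partial_t^2u_\chi\|_{L^2L^\infty}\lesssim\lambda^{1+\rho-s_0}S$. If $|I|\ge1/\lambda$, interpolation in time gives
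$$
\|\partial_tu_\chi\|_{L^2L^\infty}\lesssim\lambda\|u_\chi\|_{L^2L^\infty}+\lambda^{-1}\|\partial_t^2u_\chi\|_{L^2L^\infty}\lesssim\lambda^{\rho-s_0}S .
$$
If $|I|<1/\lambda$, the left side is at most $C|I|^{1/2}\lambda^{d/2+1-s_0}S$. This gives the same bound, because $(d+1)/2<\rho$.

Finally, sum over a dyadic partition of unity on the spectrum of $\sqrt A$. The sum converges since $\rho<s_0$. ∎

## 6. Proof of Theorem 1

**Approximation.** For $k\ge0$ let $\Pi_k$ be the spectral projection onto $\{\sqrt A\le2^k\}$, and let $\Pi_{-1}=0$. For the data $\Pi_kU(0)$, the functions $K(z^0),z^1,\theta^0$ belong to $\mathcal H^\infty$. By (2), so do $z^2,\theta^1,\theta^2$, while $z^3\in L^2$. These data are therefore compatible at level 3. Let $U^{(k)}$ be the corresponding classical solution, and put $U^{(-1)}=0$.

Let $0<s<3$ and $U(0)\in\mathcal H^s$. Put $c_k=2^{k(s-3)}\|\Pi_kU(0)\|_3$. Summing a geometric series for each mode gives $\sum_kc_k^2\lesssim\|U(0)\|_s^2$. Also $\|(\Pi_k-\Pi_{k-1})U(0)\|\lesssim2^{-ks}c_k$.

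Suppose that $U^{(0)},\dots,U^{(n)}$ satisfy (H) on $[0,T]$. By Propositions 5 and 6, the differences $V^{(k)}=U^{(k)}-U^{(k-1)}$ satisfy
$$
\|V^{(k)}(t)\|+2^{-3k}\|V^{(k)}(t)\|_3\lesssim e^{-\omega t}2^{-ks}c_k .
$$
Consequently,
$$2^{js}\|(\Pi_j-\Pi_{j-1})V^{(k)}(t)\|\lesssim e^{-\omega t}c_k\min\{2^{(j-k)s},2^{(k-j)(3-s)}\}.$$
Young's inequality for sequences gives
$$
\|U^{(n)}(t)-U^{(l)}(t)\|_s\lesssim e^{-\omega t}\Big(\sum_{k>l}c_k^2\Big)^{1/2},\qquad-1\le l<n. \tag{10}
$$

**Bootstrap.** We show by induction on $n$ that $U^{(n)}$ is global and satisfies (H) for every $T$. For $\varepsilon<1$, it satisfies (H) for a short time.

As long as it does, (10) with $s=s_0$ and $l=-1$ gives $\|U^{(n)}(t)\|_{s_0}\le C\varepsilon e^{-\omega t}$. Proposition 9, applied on consecutive intervals of length at most one, then gives $\int_0^T(h+h^2)\le C\varepsilon$. Here $C$ is independent of $n$ and $T$.

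Choose $\varepsilon$ with $C\varepsilon\le1/2$. By continuity, (H) holds on the whole maximal interval. Proposition 6 bounds $N_3$ there, so $T_{\max}=\infty$.

**Existence and (b).** By (10), $U^{(n)}$ converges in $C_b([0,\infty);\mathcal H^s)$ whenever $U(0)\in\mathcal H^s$ and $s_0\le s<3$. The limit $U$ solves (2) and satisfies the estimate in (b). By lower semicontinuity and Fatou's lemma it satisfies (H) for every $T$. In particular $\nabla_{t,x}z\in L^2(0,\infty;L^\infty)$.

For fixed $n$, the map $U(0)\mapsto U^{(n)}$ is Lipschitz into $C_b\mathcal H^0$ and bounded into $C_b\mathcal H^3$. It is therefore continuous into $C_b\mathcal H^s$. The tails in (10) tend to zero uniformly on compact sets of data in $\mathcal H^s$. This proves continuous dependence.

**Uniqueness.** Put $\mathcal R(z|\tilde z)=\int_{\tilde z}^z(K(\zeta)-K(\tilde z))\,d\zeta$. It is comparable to $(z-\tilde z)^2$ on bounded sets, and
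$$
\partial_t\mathcal R(z|\tilde z)=(K(z)-K(\tilde z))(z-\tilde z)_t+\big[K(z)-K(\tilde z)-K'(\tilde z)(z-\tilde z)\big]\tilde z_t . \tag{11}
$$
Let $(\tilde z,\tilde\theta)$ be the solution just constructed. Let $(z,\theta)$ be any $s_0$-solution with the same data. Both $z$ and $\tilde z$ are bounded. By (2) and (11), the quantity
$$H=\int\mathcal R(z|\tilde z)+\tfrac12\|\Lambda^{-1}(z-\tilde z)_t\|^2+\tfrac\beta2\|\theta-\tilde\theta\|^2$$
satisfies $H'\le C\|\tilde z_t\|_{L^\infty}H$. Hence $H=0$. This argument uses only $K'>0$, so it applies to both the original and the modified $K$. This completes (a).

**Proof of (c).** By uniqueness, the local classical solution coincides with $U$, so it satisfies (H). Proposition 6 and the continuation criterion give the claim.

**Proof of (d).** Take $U(0)=\delta x\varphi_j$ with $x\in\mathbb R^3$. We have $U_t=LU+((a-1)z_t,0,0)$, and the last term is $O(\delta^2)$ in $L^2$ by (b). Hence $\delta^{-1}\langle U(t),\varphi_j\rangle\to e^{tL_j}x$ as $\delta\to0$.

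An estimate as in (d) would thus imply $|e^{tL_j}|\le C_je^{-\omega't}$ for every $j$. This forces $\omega'\le\omega_*$. The matrix $L_j$ is tridiagonal with nonzero off-diagonal entries, so each multiple eigenvalue has a nontrivial Jordan block. Therefore no multiple root has real part $-\omega'$, and $\omega'$ is admissible. ∎

## 7. Proof of Theorem 2

We add to a regular solution a small wave packet that steepens like a solution of Burgers' equation, and then apply Baire's theorem.

**Step 1: reduction.** Let $\mathcal F_n\subset X^s$ be the set of data that have an $s$-solution on $[0,1/n]$ with $L^\infty X^s$ norm at most $n$. For these solutions, $z_{tt}$ and $\theta_t$ are bounded in $L^\infty\mathcal H^{s-2}$. By Arzelà–Ascoli they form a precompact set in $C([0,1/n];X^{s'})$ for $3/2<s'<s$. So $\mathcal F_n$ is closed. By Baire's theorem, it suffices to show that each $\mathcal F_n$ has empty interior.

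Suppose that some $\mathcal F_n$ has an interior point. The map $z\mapsto K(z)$ is a homeomorphism of $\mathcal H^s$ onto an open subset, and $C_c^\infty(\Omega)$ is dense in $\mathcal H^{s-1}$. So we can choose an interior point $(\bar z^0,\bar z^1,\bar\theta^0)$ with
$$K(\bar z^0),\ \bar\theta^0\in\mathcal H^\infty,\qquad \bar z^1\in C_c^\infty(\Omega),\qquad \bar z^0\not\equiv0 .$$
By (2), the functions $\bar z^2,\bar z^3,\bar\theta^1,\bar\theta^2,\bar\theta^3$ lie in $\mathcal H^\infty$, and $\bar z^4\in L^2$. These data are compatible at level 4. Their local solution therefore satisfies $\bar z\in C^2([0,T_0]\times\overline\Omega)$ for some $T_0>0$.

Put $\bar u=K(\bar z)$, $Z=K^{-1}$ and $c=(\gamma Z'(\bar u))^{-1/2}$. The range of $\bar z^0$ contains an interval. By the hypothesis on $K''$, there is thus $x_0\in\Omega$ with
$$
\kappa:=-\tfrac12\gamma^2\big(c^4Z''(\bar u)\big)(0,x_0)\ne0 .
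$$

**Step 2: the profile.** Choose an odd $v_0\in C_c^\infty(\mathbb R)$ with $v_0'\ge-1$ and $v_0(\xi)=-\xi$ near $0$. Choose $\chi\in C_c^\infty(\mathbb R^{d-1};[0,1])$ equal to $1$ near $0$. Solve
$$
V_\tau+\kappa VV_\xi=0,\qquad V(0,\xi,y)=\kappa^{-1}\chi(y)v_0(\xi).
$$
By characteristics, $V$ is smooth for $0\le\tau<1$, odd in $\xi$, and supported in a fixed compact set. Hence $\Psi=\int_{-\infty}^\xi V$ also has fixed compact support.

For $y$ near $0$ we have $\kappa V_\xi(\tau,0,y)=-1/(1-\tau)$. Since $V$ is bounded and $H^s(\mathbb R)\subset C^1(\mathbb R)$,
$$
\big\||\partial_\xi|^sV(\tau)\big\|_{L^2(\mathbb R^d)}\to\infty\qquad\text{as }\tau\uparrow1. \tag{12}
$$

**Step 3: the packet.** Define a ray $X(t)$ with $X(0)=x_0$, and an orthonormal frame $\nu(t),e_1(t),\dots,e_{d-1}(t)$, by
$$
\dot X=c\nu,\qquad\dot\nu=-\sum_i(e_i\cdot\nabla c)e_i,\qquad\dot e_i=(e_i\cdot\nabla c)\nu ,
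$$
where $c$ and $\nabla c$ are evaluated at $(t,X(t))$. For fixed $\delta>0$ and large $\lambda$, put
$$
T=\delta^{-1}\lambda^{s-(d+5)/4},\qquad\epsilon=\frac1{\lambda T},\qquad N=\epsilon\lambda^{-(d+1)/4}=\delta\lambda^{-s}.
$$
The assumptions on $s$ imply that $T\to0$ and $T\ge\lambda^{-1/2}$ for large $\lambda$. In particular $\epsilon\le T$. Set
$$
\xi=\lambda\,\nu\cdot(x-X),\qquad y_i=\sqrt\lambda\,e_i\cdot(x-X),\qquad\psi=\frac\epsilon\lambda\Psi(t/T,\xi,y).
$$
The support of $\psi(t)$ lies within $O(\lambda^{-1/2})$ of $X(t)$ and has measure $O(\lambda^{-(d+1)/2})$. We have the exact formulas
$$
\xi_t=-\lambda c(t,X)-\sqrt\lambda\sum_i\big(e_i\cdot\nabla c(t,X)\big)y_i,\qquad
\partial_ty_i=\lambda^{-1/2}\big(e_i\cdot\nabla c(t,X)\big)\xi . \tag{13}
$$
Thus $\epsilon^{-1}\psi_t(0)$, as a function of $(\xi,y)$, stays in a bounded subset of $C_c^\infty$. By scaling,
$$
\|\psi_t(0)\|_s+\|A\psi(0)\|_{s-1}\le C\lambda^sN=C\delta ,
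$$
with $C$ independent of $\delta$ once $\lambda$ is large.

Put $\tilde u=\bar u-\gamma\psi_t$ and $\tilde z=Z(\tilde u)$. Fix $\delta$ so small that
$$\big(\tilde z(0),\ \bar z^1+A\psi(0),\ \bar\theta^0\big)\in\mathcal F_n\qquad\text{for all large }\lambda .$$
Let $(z,\theta)$ be a corresponding solution with norm at most $n$, and let $u=K(z)$.

**Step 4: the residual.** Fix $\tau_1\in(0,1)$ and let $0\le t\le\tau_1T$. In Steps 4 and 5, constants may depend on $n,\delta,\tau_1$, but not on $\lambda$.

On the support of $\psi$, (13) and Taylor's formula give
$$\xi_t=-\lambda c(t,x)+O(1),\qquad y_t=O(1),\qquad |\xi_{tt}|+|y_{tt}|=O(\lambda).$$
Using $T^{-2}\le\lambda$, we obtain
$$
\psi_t=-\epsilon cV+O(\epsilon^2),\qquad
\psi_{tt}=\frac{c^2V_\xi-2\epsilon cV_\tau}T+O(\epsilon),\qquad
\Delta\psi=\frac{V_\xi}T+O(\epsilon).
$$
It follows that $\gamma Z'(\tilde u)=c^{-2}+\epsilon\gamma^2cZ''(\bar u)V+O(\epsilon^2)$. Therefore
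$$
\begin{aligned}
r:=(\tilde z-\bar z)_t+\Delta\psi&=\Delta\psi-\gamma Z'(\tilde u)\psi_{tt}+O(\epsilon)\\
&=\frac{2\epsilon}{cT}\Big(V_\tau-\tfrac12\gamma^2c^4Z''(\bar u)VV_\xi\Big)+O(\epsilon).
\end{aligned}
$$
On the support of $\psi$ we have $-\frac12\gamma^2c^4Z''(\bar u)=\kappa+O(T)$. The equation for $V$ then gives $r=O(\epsilon)$ there, and $r=0$ elsewhere. Hence
$$
\|r\|+\|\nabla_{t,x}\psi\|\lesssim N,\qquad\|\tilde z_t\|_{L^\infty}\lesssim1/T. \tag{14}
$$

**Step 5: comparison.** With $p=\nabla A^{-1}z_t$, the first equation of (2) becomes
$$
z_t+\operatorname{div}p=0,\qquad\gamma p_t+\nabla u=q:=\alpha\nabla\theta+\nabla(1+\gamma A)^{-1}(u-\alpha\theta).
$$
Define $\bar p,\bar q$ in the same way from $(\bar z,\bar\theta)$. Put $\tilde p=\bar p+\nabla\psi$ and $\vartheta=\theta-\bar\theta$. Then
$$
\tilde z_t+\operatorname{div}\tilde p=r,\qquad\gamma\tilde p_t+\nabla\tilde u=\bar q,\qquad\beta(\vartheta_t+D\vartheta)=\alpha\operatorname{div}(p-\bar p).
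$$
Let
$$H=\int\mathcal R(z|\tilde z)+\tfrac\gamma2\|p-\tilde p\|^2+\tfrac\beta2\|\vartheta\|^2 .$$
Then $H(0)=0$. Since $z$ and $\tilde z$ are uniformly bounded, $\|u-\tilde u\|^2\lesssim H$. By (11) and integration by parts,
$$
H'+\eta\|\nabla\vartheta\|^2\le C\|\tilde z_t\|_{L^\infty}H+\|r\|\|u-\tilde u\|+\|q-\bar q\|\|p-\tilde p\|+\alpha\|p-\bar p\|\|\nabla\vartheta\| .
$$
Here $\|q-\bar q\|\lesssim\|\nabla\vartheta\|+\|u-\bar u\|$. By (14), $\|u-\bar u\|+\|p-\bar p\|\lesssim H^{1/2}+N$. Young's inequality gives $H'\lesssim H/T+N^2$, and hence $H(\tau_1T)\lesssim TN^2$. Since $T\to0$, at time $\tau_1T$ we have
$$
\big\|u-\bar u-\gamma\epsilon c(0,x_0)V(\tau_1,\xi,y)\big\|=o(N)\qquad\text{as }\lambda\to\infty. \tag{15}
$$

**Step 6: contradiction.** Fix $\phi\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$. By the definition of $\mathcal F_n$, the function $\phi\,(u-\bar u)(\tau_1T)$ has $H^s(\mathbb R^d)$ norm at most some $C_n$, independent of $\lambda$ and $\tau_1$.

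Write this function as $\epsilon f_\lambda(\xi,y)$. Keeping only derivatives in the direction $\nu$ and rescaling, we get
$$\delta\big\||\partial_\xi|^sf_\lambda\big\|_{L^2}=\lambda^sN\big\||\partial_\xi|^sf_\lambda\big\|_{L^2}\le C_n .$$
By (15), $f_\lambda\to\gamma c(0,x_0)V(\tau_1)$ in $L^2(\mathbb R^d)$. Lower semicontinuity yields
$$
\delta\gamma c(0,x_0)\big\||\partial_\xi|^sV(\tau_1)\big\|_{L^2}\le C_n\qquad\text{for every }\tau_1\in(0,1).
$$
This contradicts (12). ∎
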